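\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CX}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\gref}{g_{\mathrm{ref}}}
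\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\osc}{osc}

\title[Stochastic conformal flows at all noise strengths]{Stochastic conformal flows on all even-dimensional manifolds and at all noise strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Piazza constructed weak solutions to two stochastic $Q$-curvature flows, NQF and LQF, for noise strength $\sigma$ below a critical value $\sigma_c$. His manifolds are locally conformally flat, with positive co-polyharmonic operator and with total $Q$-curvature below that of the sphere. We construct symmetric weak solutions on every closed manifold of even dimension and for every $\sigma>0$. Above $\sigma_c$ their volume forms are purely atomic. When the co-polyharmonic operator is positive, we also determine exactly when a symmetric solution can survive until its volume vanishes. For $\sigma\le\sigma_c$ this is always possible. For $\sigma>\sigma_c$ it is possible if and only if the total curvature in the equation is less than $\sigma/\sigma_c$ times that of the sphere. An example shows that positivity cannot be omitted from this second result.
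\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected manifold of even dimension $n$, and fix any smooth metric $\gref$ on it. The distance $d$, the volume $dx$, the pairing $\ip{\cdot}{\cdot}$, the Laplacian $\Delta$ and the Sobolev spaces $H^r$ all refer to $\gref$. A conformal flow is an evolution of metrics $g_t=e^{2\phi_t}\gref$. It can be described by the conformal factor $\phi_t$ or by the volume form $\omega_t=e^{n\phi_t}dx$. We write $\CM$ for the space of nonzero finite positive Borel measures on $M$ with the weak topology, $\omega(h)=\int h\,d\omega$, and $V=\omega(1)$.

\subsection{The stochastic Q flows}

Let $Q$ be Branson's $Q$-curvature and $P$ the co-polyharmonic (critical GJMS) operator of $\gref$ \cite{Bra95,GJMS}. The operator $P$ is a symmetric differential operator with leading term $(-\Delta)^{n/2}$, and $P1=0$. The metric $e^{2\phi}\gref$ has $Q$-curvature $e^{-n\phi}(Q+P\phi)$, so $Q(1):=\ip Q1$ is a conformal invariant. Its value on the round sphere is
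\[
Q_r(1)=(4\pi)^{n/2}(n/2-1)!\;.
\]

Piazza \cite{Pia} introduced two Langevin versions of the $Q$-curvature flow. Both have the formal equation
\begin{equation}\label{flow}
\partial_t\omega_t=-n(P\phi_t+\rho Q)\,dx+n\Lambda(\omega_t)f\omega_t+n\sigma\xi_t\omega_t\;,
\end{equation}
where $\sigma>0$, $f\in C^\infty(M)$, and $\xi$ is a space-time noise that is white with respect to $g_t$. In the \emph{normalized $Q$ flow} (NQF) one takes $f>0$, $\rho=1$ and $\Lambda(\omega)=Q(1)/\omega(f)$. In the \emph{Liouville $Q$ flow} (LQF) one takes $\Lambda=1$, and we allow any $f$ and any $\rho\in\R$. Put
\[
\sigma_c^2=2Q_r(1)/n
\]
and consider the following conditions.
\begin{enumerate}
\item[(A1)] $P\ge0$, and the kernel of $P$ consists of the constants.
\item[(A2)] $\rho\,Q(1)<Q_r(1)$.
\end{enumerate}
For LQF the second condition is called (A2') in \cite{Pia}.

The main theorem of \cite{Pia} gives a weak solution of \eqref{flow} when $M$ is locally conformally flat, (A1) and (A2) hold, $Q$ is constant and $\sigma<\sigma_c$. For LQF it also requires $f\le0$ and $\rho\ge1$. It extends the work of Dub\'edat and Shen \cite{DS}, who treated the flat two-dimensional torus for $\sigma<\sigma_c$ and described the changes needed for other surfaces. Our aim is to remove all of these hypotheses.

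\subsection{Volume forms}

The following constants are used throughout:
\begin{equation}\label{constants}
\begin{gathered}
a_n=\frac2{Q_r(1)}\;,\qquad \gamma_c=\sqrt{2n}\;,\qquad \gamma=\frac{\sigma}{\sigma_c}\gamma_c\;,\qquad \alpha=\min\Big(1,\frac{\gamma_c}\gamma\Big)\;,\\
\kappa=\frac{n^2\sigma^2}2=\frac{\gamma^2}{a_n}\;,\qquad q=\frac{n\rho\,Q(1)}\kappa\;.
\end{gathered}
\end{equation}
The field $\psi=n\phi/\gamma$ is log-correlated, so $\omega=e^{\gamma\psi}dx$ has to be defined as a renormalized limit.

For $\sigma<\sigma_c$ the limit is the Gaussian multiplicative chaos (GMC) used in \cite{DHKS,Pia}. For $\sigma=\sigma_c$ it is the critical GMC. For $\sigma>\sigma_c$ the limit exists jointly in law with $\psi$, and it is a Poisson sum of atoms directed by the critical GMC. These facts are known in Euclidean space, and we prove them on $M$ in Proposition~\ref{chaos}.

Above $\sigma_c$ the field no longer determines the measure. What \eqref{flow} needs, however, is that the measure determines the field, and this holds for every $\sigma$. In Section~\ref{measures} we construct the resulting map $\omega\mapsto\phi(\omega)$. We also construct the $\sigma$-finite symmetrizing measure $\nu$ on $\CM$, whose formal density is
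\begin{equation}\label{formal}
\exp\big(-\sigma^{-2}\ip\phi{P\phi+2\rho Q}\big)\times
\begin{cases}\omega(f)^q&\text{for NQF,}\\ \exp(n\omega(f)/\kappa)&\text{for LQF.}\end{cases}
\end{equation}

\subsection{Weak solutions}

For $h\in C^\infty(M)$ the drift of $\omega_t(h)$ in \eqref{flow} is
\begin{equation}\label{drift}
b_h(\omega)=-n\ip{\phi(\omega)}{Ph}-n\rho\ip Qh+n\Lambda(\omega)\,\omega(fh)\;.
\end{equation}
We use the notion of solution of \cite{DS,Pia}, with the lifetime made explicit.

\begin{definition}\label{weak}
A Markov process $((\omega_t),(\bP_z)_{z\in\CM})$ on $\CM$ with lifetime $\zeta$ is a \emph{weak solution} if the following hold under $\bP_z$ for $\nu$-almost every $z$.
\begin{enumerate}[(i)]
\item The lifetime is positive and the path is continuous on $[0,\zeta)$.
\item The field $\phi_t=\phi(\omega_t)$ is defined for almost every $t<\zeta$, and $t\mapsto P\phi_t$ is locally integrable on $[0,\zeta)$ in a fixed Sobolev space.
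\item For every $h\in C^\infty(M)$ there is a Brownian motion $B^h$ such that, on $[0,\zeta)$,
\begin{equation}\label{sde}
d\omega_t(h)=b_h(\omega_t)\,dt+n\sigma\|h\|_{L^2(\omega_t)}\,dB^h_t\;.
\end{equation}
\end{enumerate}
The solution is \emph{symmetric} if its semigroup is symmetric with respect to $\nu$. It is \emph{global} if, in addition to (i)--(iii), $V_t\to0$ as $t\uparrow\zeta$ almost surely on $\{\zeta<\infty\}$.
\end{definition}

One cannot ask for $\zeta=\infty$ in general. For NQF, for instance, the volume solves $dV_t=n\sigma\sqrt{V_t}\,dB_t$ and so vanishes in finite time.

\begin{theorem}\label{main}
Let $(M,\gref)$ be any closed connected Riemannian manifold of even dimension, and let $\sigma>0$ and $\beta\in(0,1)$. Then NQF has a symmetric weak solution for every smooth $f>0$, and LQF has one for every smooth $f$ and every $\rho\in\R$. From $\nu$-almost every initial condition, this solution almost surely has the following properties.
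\begin{enumerate}[(i)]
\item The conformal factor $\phi_t$ is defined for all $t<\zeta$ and is continuous in $H^{-\beta}$.
\item If $\zeta<\infty$, then either $V_t\to0$ as $t\uparrow\zeta$ or $\sup_{t<\zeta}\|\phi_t\|_{H^{-\beta}}=\infty$.
\end{enumerate}
\end{theorem}

In \cite{DS,Pia} the conformal factor is constructed only almost surely at each fixed time. Our second theorem says when the flow can run until its volume vanishes.

\begin{theorem}\label{global}
Assume (A1). Then NQF, respectively LQF, has a global symmetric weak solution if and only if
\begin{equation}\label{criterion}
\sigma\le\sigma_c\qquad\text{or}\qquad \rho\,Q(1)<\frac\sigma{\sigma_c}\,Q_r(1)\;.
\end{equation}
If $\sigma\le\sigma_c$, the solution of Theorem~\ref{main} is itself global.
\end{theorem}

Thus up to and including $\sigma_c$ no bound on the curvature is needed. Under (A1) and (A2), no bound on $\sigma$ is needed. The remaining hypothesis (A1) cannot be dropped, or even weakened to $P\ge0$.

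\begin{proposition}\label{example}
There is a closed four-manifold with $P\ge0$ on which, for every $\sigma>0$ and every admissible $f$, neither NQF nor LQF with $\rho>0$ has a global weak solution, symmetric or not.
\end{proposition}

In particular, the second alternative in Theorem~\ref{main}(ii) does occur. We also obtain an extension of the result of \cite{Pia} on invariant measures.

\begin{corollary}\label{invariant}
Assume (A1), $f<0$ and $\sigma^2\le-2\rho\,Q(1)/n$. Then the measure $\nu$ for LQF is finite. The global symmetric solution of Theorem~\ref{global} has infinite lifetime and leaves $\nu$ invariant.
\end{corollary}

The use of a Dirichlet form with the $L^2(\omega)$ gradient is due to \cite{DS} and was followed in \cite{Pia}. Both papers need $\nu$ to be locally finite on $\CM$, which is the role of (A1) and (A2) in \cite{Pia}. We instead invert the GMC map quantitatively, and use the error terms to build a finer state space on which $\phi$ is continuous and $\nu$ is always locally finite. This gives Theorem~\ref{main}. Both directions of Theorem~\ref{global} then come from one family of functionals, which measure how far $\omega$ is from being carried by a few points.

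Section~\ref{measures} constructs $\phi(\omega)$ and $\nu$, and Section~\ref{ibp} proves integration by parts. Theorem~\ref{main} is proved in Section~\ref{dirichlet} and Theorem~\ref{global} in Section~\ref{lifetime}. Section~\ref{discussion} contains the proofs of Corollary~\ref{invariant} and Proposition~\ref{example}. The construction of GMC on $M$ is in Appendix~\ref{appendix}.

\section{Construction of the symmetrizing measures}\label{measures}

Put $\HH=H^{-\beta}$ and $p=a_nP$. The scale index $s$ is always an integer. Constants $C$ may change from line to line and never depend on $s$.

\subsection{A Gaussian reference field}

Without (A1) there is no Gaussian field with covariance $p^{-1}$. We therefore change $p$ by an operator of finite rank, and undo the change later in the density of $\nu$.

Fix a smooth radial function $k:\R^n\to[0,1]$, supported in the unit ball, with $k(0)=1$ and $\hat k\ge0$. We also write $k(r)$ for its value at radius $r$. The next lemma combines the wave-equation decomposition of \cite{Bau} with the ``almost $\star$-scale invariant'' weights of \cite{JSW}.

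\begin{lemma}\label{field}
There are continuous centered Gaussian fields $(\psi_s)_{s\ge0}$ with independent increments, converging in $\HH$ to a field $\psi=\psi_\infty$, such that the following hold.
\begin{enumerate}[(i)]
\item The covariance operator of $\psi$ is the inverse of a positive operator $A=p+R$, where $R$ is symmetric, has finite rank and has a smooth kernel.
\item For $0\le s<t\le\infty$, the covariance kernel of $\psi_t-\psi_s$ vanishes when $d(x,y)>e^{-s}$, and it equals $\int_s^tk(e^rd(x,y))\,dr+O(e^{-s/2})$.
\item $\E\psi_s(x)^2\le s+C$ and $\E(\psi_s(x)-\psi_s(y))^2\le C(e^sd(x,y))^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F(\lambda)=\int_{\R^n}k(x)\cos(\lambda x_1)\,dx$ is even, nonnegative and Schwartz. Put $T_r=e^{-nr}F(e^{-r}\sqrt{-\Delta})$. This operator is nonnegative and has a smooth kernel. By finite speed of propagation, the kernel vanishes for $d(x,y)>e^{-r}$. By \cite[Theorem 14.9]{Zwo}, $F(h\sqrt{-\Delta})$ is a semiclassical operator of order $-\infty$ with principal symbol $F(|\xi|)=\hat k(\xi)$. Hence, uniformly in $x$ and $y$,
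\[
T_r(x,y)=k(e^rd(x,y))+O(e^{-r})\;.
\]
Let $X_s$ have independent increments and covariance $\int_0^s(1-e^{-r/2})T_r\,dr$. Its increments satisfy (ii).

Fourier inversion gives $\int_0^\infty F(u)u^{n-1}du=1/a_n$. So the covariance operator $G_X$ of $X_\infty$ is a bounded function of $\lambda=\sqrt{-\Delta}$ with the expansion
\[
a_n^{-1}\lambda^{-n}-c_1\lambda^{-n-1/2}+O(\lambda^{-n-1})\;,\qquad c_1>0\;.
\]
Let $A_0$ be obtained from $p$ by replacing its finitely many nonpositive eigenvalues by $1$. Then $A_0^{-1}-a_n^{-1}(1-\Delta)^{-n/2}$ has order $-n-1$, and therefore
\[
\ip u{(A_0^{-1}-G_X)u}=c_1\|u\|_{H^{-n/2-1/4}}^2+O\big(\|u\|_{H^{-n/2-1/2}}^2\big)\;.
\]
It follows that $G_0=A_0^{-1}-G_X+N\Pi$ is nonnegative if $N$ is large and $\Pi$ is the projection onto sufficiently many eigenfunctions of $\Delta$. Let $\psi_0$ be an independent field with covariance $G_0$, and put $\psi_s=\psi_0+X_s$. The covariance of $\psi$ is $A_0^{-1}+N\Pi$. Its inverse differs from $A_0$, and hence from $p$, by a smoothing operator of finite rank. This proves (i), and convergence in $\HH$ holds because the covariance has order $-n$.

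Finally, $\int_0^sT_r\,dr\le e^{s/2}\int_0^\infty e^{-r/2}T_r\,dr$. So the covariance form of $\psi_s$ is at most $Ce^{s/2}\|u\|^2_{H^{-n/2-1/4}}$. The embedding $H^{n/2+1/4}\subset C^{1/4}$ and (ii) now give (iii), and with it the continuity of $\psi_s$.
\end{proof}

We write $\psi^s=\psi-\psi_s$. Apply the inequalities of Dudley and Borell on small balls, and cover $M$ by $O(e^{ns})$ balls of radius $e^{-s}$. For all $m\ge1$ and $s\ge1$, part (iii) then gives
\begin{equation}\label{sup}
\E e^{m\|\psi_s\|_\infty}\le e^{C_ms}\;,\qquad
\Big\|\osc_{B(x,2e^{-2s})}\psi_s\Big\|_{L^m}\le C_me^{-s/4}\;.
\end{equation}

\subsection{Chaos measures at all noise strengths}

Fix a smooth radial probability density $\eta$ supported in the unit ball of $\R^n$. Define
\[
J_\eps u(x)=\int_{T_xM}\eta(v)\,u(\exp_x\eps v)\,dv\;.
\]
Put $c_\eps=\eps^{\gamma^2/2}$ if $\gamma<\gamma_c$, and $c_\eps=\eps^n\sqrt{\log(1/\eps)}$ if $\gamma=\gamma_c$. For $\gamma>\gamma_c$ put $\tilde c_t=t^{3\gamma/(2\gamma_c)}e^{(n-\gamma\gamma_c)t}$. The following proposition is proved in Appendix~\ref{appendix}.

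\begin{proposition}\label{chaos}
\begin{enumerate}[(i)]
\item Let $\gamma\le\gamma_c$. As $\eps\to0$, the measures $c_\eps e^{\gamma J_\eps\psi}dx$ converge in probability to a measure $M^\gamma(\psi)$ without atoms. Its total mass has finite moments of all orders less than $1$, and
\[
\E\,M^\gamma(\psi)(B(x,e^{-s}))^{-m}\le e^{C_ms}\qquad(x\in M,\ s\ge1,\ m>0)\;.
\]
\item Let $\gamma>\gamma_c$. Given the fields $(\psi_s)$, let $\omega=\sum_iz_i\delta_{x_i}$, where $(x_i,z_i)$ is a Poisson process on $M\times(0,\infty)$ with intensity
\[
\frac{\alpha}{\Gamma(1-\alpha)}\,M^{\gamma_c}(\psi)(dx)\,z^{-1-\alpha}dz\;.
\]
Then $(\psi,\tilde c_te^{\gamma\psi_t}dx)$ converges in law to $(\psi,C_\gamma\,\omega)$ as $t\to\infty$, for a constant $C_\gamma>0$.
\end{enumerate}
\end{proposition}

We define the \emph{volume form} $\omega$ to be $M^\gamma(\psi)$ if $\gamma\le\gamma_c$, and the measure in (ii) if $\gamma>\gamma_c$. In the second case
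\begin{equation}\label{laplace}
\E\big[e^{-\omega(u)}\,\big|\,(\psi_s)_{s\ge0}\big]=\exp\big(-M^{\gamma_c}(\psi)(u^\alpha)\big)\qquad(u\ge0)\;.
\end{equation}

\begin{lemma}\label{properties}
The following hold for every $\gamma>0$.
\begin{enumerate}[(i)]
\item For smooth $h$ and measurable $G\ge0$,
\[
\E\,G(\psi+h,e^{\gamma h}\omega)=\E\big[G(\psi,\omega)\,e^{\ip\psi{Ah}-\ip h{Ah}/2}\big]\;.
\]
\item Suppose that $\psi=\psi'+Y$, where $\psi'$ and $Y$ are independent functions of $(\psi_s)$ and $Y$ is a continuous field. Then $Y$ is independent of $(\psi',e^{-\gamma Y}\omega)$.
\item The restrictions of $\omega^s:=e^{-\gamma\psi_s}\omega$ to sets at mutual distance at least $2e^{-s}$ are independent.
\item $\E\,\omega(1)^m<\infty$ for all $m<\alpha$, and $\E\,\omega(B(x,e^{-s}))^{-m}\le e^{C_ms}$ for all $m>0$ and $s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\le\gamma_c$. If $Y$ is continuous then $J_\eps Y\to Y$ uniformly, so adding $Y$ to the field multiplies the limit measure by $e^{\gamma Y}$. Part (i) follows from the Cameron--Martin formula. Also $e^{-\gamma Y}\omega=\lim c_\eps e^{\gamma J_\eps\psi'}dx$. This gives (ii), and it gives (iii) by Lemma~\ref{field}(ii). Part (iv) is contained in Proposition~\ref{chaos}.

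Let $\gamma>\gamma_c$. By \eqref{laplace}, multiplying the directing measure by $e^{\gamma_cY}$ has the same effect in law as multiplying $\omega$ by $e^{\gamma Y}$. So (i)--(iii) follow from the critical case. Moreover, $\omega(B)$ has the law of $M^{\gamma_c}(\psi)(B)^{1/\alpha}$ times an independent positive $\alpha$-stable variable. The latter has moments of all orders less than $\alpha$, which gives (iv).
\end{proof}

\begin{remark}
In \cite{Pia} the subcritical chaos is normalized by the variance of the field. That convention differs from ours by a deterministic positive continuous weight; compare the plain and adjusted measures in \cite{DHKS}. Such a weight affects neither Lemma~\ref{properties} nor the proofs below, so our results hold in both conventions.
\end{remark}

\subsection{Recovering the conformal factor}

As in \cite{BSS,Vih}, we recover the field from the logarithms of the masses of small balls. We will need a rate of convergence in every $L^m$.

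For $s\ge1$, partition $M$ into $O(e^{2ns})$ Borel sets $U_{s,i}\subset B(x_{s,i},e^{-2s})$. Choose smooth functions $\theta_{s,i}:M\to[0,1]$ that equal $1$ on $B(x_{s,i},e^{-2s})$ and vanish outside $B(x_{s,i},2e^{-2s})$. Define the following functions of a measure:
\[
N_s(\omega)=\sum_i\frac1{\omega(\theta_{s,i})}\;,\qquad
\ell_s(\omega)=\frac1\gamma\sum_i\big(\log\omega(\theta_{s,i})-m_{s,i}\big)\one_{U_{s,i}}\;.
\]
Here $m_{s,i}$ is the expectation of $\log\omega(\theta_{s,i})$ for the random volume form. By Lemma~\ref{properties}(iv),
\begin{equation}\label{Ns}
\|N_s\|_{L^m}\le e^{C_ms}\;,\qquad\|\log\omega(\theta_{s,i})\|_{L^m}\le C_ms\;.
\end{equation}

\begin{lemma}\label{inversion}
Let $c_0=\beta/(20n)$. For every $m\ge1$,
\[
\E\|\ell_{s+1}(\omega)-\ell_s(\omega)\|_\HH^m\le C_me^{-2c_0ms}\;,
\]
and $\ell_s(\omega)\to\psi$ in $\HH$ almost surely.
\end{lemma}

\begin{proof}
We may take $m$ even. Let $\xi_s$ be the function that equals the centered version of $\gamma^{-1}\log\omega^s(\theta_{s,i})$ on $U_{s,i}$. Since $\omega=e^{\gamma\psi_s}\omega^s$, the oscillation bound in \eqref{sup} gives
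\[
\sup_x\|\ell_s(x)-\psi_s(x)-\xi_s(x)\|_{L^m}\le C_me^{-s/4}\;.
\]
By \eqref{sup} and \eqref{Ns} we have $\|\xi_s(x)\|_{L^m}\le C_ms$. By Lemma~\ref{properties}(iii), the expectation of $\xi_s(x_1)\cdots\xi_s(x_m)$ vanishes unless each $x_i$ is within $8e^{-s}$ of another of the points. Such configurations have volume $O(e^{-nms/2})$. Hence
\[
\|\ip{\xi_s}u\|_{L^m}\le C_mse^{-ns/2}\|u\|_\infty\;.
\]
By Lemma~\ref{field}(ii), the Gaussian variable $\ip{\psi^s}u$ satisfies the same bound. Now $(1-\Delta)^{-n}$ has a bounded kernel, so Minkowski's inequality gives
\[
\E\|\ell_s-\psi\|_{H^{-2n}}^m\le C_me^{-ms/4}\;.
\]
Also $\E\|\ell_s\|_{L^2}^m\le C_ms^m$. Interpolation between $L^2$ and $H^{-2n}$ proves the estimate. The increments are then almost surely summable in $\HH$, and the last display identifies the limit.
\end{proof}

We now collect the error terms into one function. Fix a smooth nondecreasing $\Phi$ with $\Phi=0$ on $(-\infty,1]$ and $\Phi(t)=t$ for $t\ge2$. Put
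\begin{equation}\label{Psi}
\Psi=\log(1+V)+\sum_{s\ge1}\Psi_s\;,\qquad
\Psi_s=e^{-s^2}N_s+\Phi\big(e^{c_0s}\|\ell_{s+1}-\ell_s\|_\HH\big)\;,
\end{equation}
with $\Psi=\infty$ if some $N_s$ is infinite. Let $\CM_*=\{\Psi<\infty\}$.

A function of the form $G=g(\omega(h_1),\dots,\omega(h_l))$ has the gradient $DG=\sum_i\partial_ig\,h_i$, and
\[
\frac d{dt}\Big|_{t=0}G(e^{th}\omega)=\omega(h\,DG)\;.
\]
We write $|DG|$ for its norm in $L^2(\omega)$. Each summand in \eqref{Psi} has this form, with $g$ smooth on the positive orthant. We define $D\Psi$ by differentiating term by term, and let $\Gamma\ge|D\Psi|$ be the sum of the norms of the terms.

\begin{lemma}\label{lyapunov}
\begin{enumerate}[(i)]
\item The sets $\{\Psi\le a\}$ are compact in $\CM$. On each of them $\ell_s$ converges uniformly in $\HH$ to a continuous limit $\psi(\omega)$. For smooth $h$, the set $\CM_*$ is invariant under $\omega\mapsto e^h\omega$, and $\psi(e^h\omega)=\psi(\omega)+h/\gamma$.
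\item The random volume form almost surely lies in $\CM_*$ and satisfies $\psi(\omega)=\psi$.
\item Let $y\ge0$ be a random variable with all moments finite. Then there is a random variable $\Xi$ with all moments finite such that
\[
\Gamma(e^u\omega)\le e^{2\|u\|_\infty}\,\Xi\qquad\text{for all smooth $u$ with }\|\nabla u\|_\infty\le y\;.
\]
In particular, $\Gamma(\omega)$ has all moments finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $\{\Psi\le a\}$ the volume and each $N_s$ are bounded, and $V\ge1/N_1$. The summands in \eqref{Psi} are nonnegative, and they are continuous where all the $N_s$ are finite. Fatou's lemma shows that the set is closed, and it is therefore compact. On it we have $\|\ell_{s+1}-\ell_s\|_\HH\le(2+a)e^{-c_0s}$, which gives uniform convergence. The last assertion follows because $\Phi$ is Lipschitz and
\begin{equation}\label{shift}
N_s(e^u\omega)\le e^{\|u\|_\infty}N_s(\omega)\;,\qquad
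\|\ell_s(e^u\omega)-\ell_s(\omega)-u/\gamma\|_\infty\le Ce^{-2s}\|\nabla u\|_\infty\;.
\end{equation}

(ii) This follows from \eqref{Ns} and Lemma~\ref{inversion}.

(iii) If $0\le\theta\le1$, then $|D\log\omega(\theta)|\le\omega(\theta)^{-1/2}$. Hence $|D\log(1+V)|\le1$ and $|DN_s|\le N_s^{3/2}$. Also, the derivative of $\ell_s$ along $h$ has supremum norm at most $\gamma^{-1}N_s^{1/2}\|h\|_{L^2(\omega)}$. By \eqref{shift} we can take
\[
\Xi=1+C\sum_s\Big(e^{-s^2}N_s^{3/2}+e^{c_0s}(N_s+N_{s+1})^{1/2}\one_{E_s}\Big)\;,
\]
where $E_s$ is the event $\{\|\ell_{s+1}-\ell_s\|_\HH+Cye^{-2s}>e^{-c_0s}\}$. By Lemma~\ref{inversion} and Markov's inequality, $\PP(E_s)$ decays faster than every exponential in $s$. By \eqref{Ns} and the Cauchy--Schwarz inequality, the series converges in every $L^m$.
\end{proof}

\subsection{Symmetrizing measures for NQF and LQF}

From now on $\PP$ also denotes the law of $\omega$ on $\CM$. We regard $\psi=\psi(\omega)$ and $\phi(\omega)=\gamma\psi(\omega)/n$ as functions on $\CM_*$. Define $\nu=W\,\PP$, where
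\begin{equation}\label{W}
W=\exp\Big(\frac12\ip\psi{R\psi}-\frac{n\rho\gamma}\kappa\ip\psi Q\Big)\times
\begin{cases}\omega(f)^q&\text{for NQF,}\\ \exp(n\omega(f)/\kappa)&\text{for LQF.}\end{cases}
\end{equation}
Since $A-R=p$, this realizes \eqref{formal}. Since $0<W<\infty$, the measure $\nu$ is $\sigma$-finite and equivalent to $\PP$.

Under (A1) there is a more familiar description. Let $E=A^{-1}(\operatorname{ran}R)$. This is a finite-dimensional space of smooth functions, and it contains $1$ because $A1=R1$. Let $y\in E$ be the projection of $\psi$ determined by $\ip{\psi-y}{Ae}=0$ for all $e\in E$. Then $y$ has density proportional to $e^{-\ip y{Ay}/2}$, and it is independent of $\psi-y$. By Lemma~\ref{properties}(ii) it is independent of the pair $(\psi-y,e^{-\gamma y}\omega)$.

We have $\ip\psi{R\psi}=\ip y{Ry}$. So the factor $e^{\ip\psi{R\psi}/2}$ turns the density of $y$ into a multiple of $e^{-\ip y{py}/2}$. Under (A1) this is the distribution of $y^\circ+c$, where $y^\circ$ is a centered Gaussian vector in $E$ and $c$ is distributed according to Lebesgue measure. Take $y^\circ$ independent of everything else and put $Y=y^\circ-y$. Then for $G\ge0$,
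\begin{equation}\label{zero-mode}
\int G\,e^{\ip\psi{R\psi}/2}\,d\PP=C\int_\R\E\,G\big(e^{\gamma(Y+c)}\omega\big)\,dc\;.
\end{equation}
The field $\psi+Y+c$ is the ungrounded co-polyharmonic Gaussian field of \cite{DHKS}. Thus, in the setting and convention of \cite{Pia}, our $\nu$ is a constant multiple of the measure defined there.

\section{Integration by parts}\label{ibp}

Our state space carries $\Psi$ as an additional coordinate. By Lemma~\ref{lyapunov}(i), the set
\[
\{(\omega,a)\in\CM\times[0,\infty):\Psi(\omega)\le a\}
\]
is a locally compact separable metrizable space on which the coordinate $a$ is proper. We move $\PP$ and $\nu$ to it by the map $\omega\mapsto(\omega,\Psi(\omega))$, and let $\CX$ be their common support. The functions $\psi$, $W$ and $b_h$ are \emph{continuous} on $\CX$. In particular, $\nu$ is a Radon measure on $\CX$.

\begin{definition}
Let $\CC$ be the algebra of functions
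\[
G=g(a,\omega(h_1),\dots,\omega(h_l))\;,\qquad g\in C_c^\infty(\R^{l+1})\;,\quad h_i\in C^\infty(M)\;,
\]
on $\CX$, with gradient $DG=\partial_0g\,D\Psi+\sum_{i\ge1}\partial_ig\,h_i$. Let $\CC_0$ be the algebra of compactly supported functions on $\CM$ that are smooth functions of finitely many $\omega(h_i)$.
\end{definition}

Fix $h\in C^\infty(M)$. We say that a function $U$ on $\CM_*$ has derivative $\partial_hU$ if, for $\PP$-almost every $\omega$,
\[
U(e^{th}\omega)-U(\omega)=\int_0^t\partial_hU(e^{rh}\omega)\,dr\qquad\text{for all }t\in\R\;.
\]
Lemma~\ref{lyapunov}(iii) justifies termwise differentiation of \eqref{Psi}, so $\partial_h\Psi=\omega(h\,D\Psi)$. Hence every $G\in\CC$, viewed as a function of $\omega$ through $a=\Psi(\omega)$, has the derivative $\partial_hG=\omega(h\,DG)\in L^2(\PP)$.

\begin{lemma}\label{gauss-ibp}
If $U$ and $\partial_hU$ belong to $L^2(\PP)$, then $\E\,\partial_hU=\gamma^{-1}\E[U\ip\psi{Ah}]$.
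\end{lemma}

\begin{proof}
Let $L_t$ be the density in Lemma~\ref{properties}(i) for the shift $th/\gamma$. Then
\[
\E[U(L_t-1)]=\int_0^t\E[L_r\,\partial_hU]\,dr\;.
\]
Divide by $t$. As $t\to0$, we have $L_t\to1$ and $(L_t-1)/t\to\gamma^{-1}\ip\psi{Ah}$ in $L^2(\PP)$.
\end{proof}

\begin{theorem}[Integration by parts for NQF and LQF]\label{nu-ibp}
For all $h\in C^\infty(M)$ and $G\in\CC$,
\[
\kappa\int\omega(h\,DG)\,d\nu=-\int G\,b_h\,d\nu\;.
\]
The same holds for $G\in\CC_0$ if $(1+|b_h|)\nu$ is finite on compact subsets of $\CM$.
\end{theorem}

\begin{proof}
We have $\partial_h\psi=h/\gamma$ and $\partial_h\omega(f)=\omega(fh)$. So \eqref{constants} and \eqref{W} give
\[
\kappa\big(\partial_h\log W-\gamma^{-1}\ip\psi{Ah}\big)=-\gamma\ip\psi{Ph}-n\rho\ip Qh+n\Lambda\,\omega(fh)=b_h\;.
\]
If $G\in\CC$, then $W$ and $\partial_hW$ are bounded on the support of $G$, and we apply Lemma~\ref{gauss-ibp} to $U=GW$. If $G\in\CC_0$, we apply it to $GW\chi(\|\psi\|_\HH/N)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The derivative of the cutoff is $O(1/N)$, and we let $N\to\infty$ by dominated convergence.
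\end{proof}

\section{Dirichlet form analysis}\label{dirichlet}

We use the following facts from \cite{FOT}: see Theorems 2.1.4, 4.1.1, 4.2.1, 4.4.3, 4.5.3 and 7.2.1, and Section 5.5. We abbreviate ``outside a set of capacity zero'' to q.e.

\begin{proposition}\label{FOT}
Let $X$ be a locally compact separable metric space and $\mu$ a Radon measure of full support. Let $\CE$ be a regular strongly local Dirichlet form on $L^2(X,\mu)$ with a special standard core $\CC$.
\begin{enumerate}[(i)]
\item There is an associated $\mu$-symmetric Hunt process $(x_t)$. From q.e.\ starting point it is continuous on $[0,\zeta)$, and it leaves every compact set as $t\uparrow\zeta$ if $\zeta<\infty$. Every set of capacity zero lies in a Borel $\mu$-null set that is never visited from outside.
\item For open $O$, the form of the process killed on leaving $O$ is the closure of $\CE$ on the functions of $\CC$ supported in $O$.
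\item If $u_l\to u$ in the form norm and all these functions are continuous, then a subsequence converges q.e.
\item Let $u$ be continuous and locally in the domain. Suppose that $b\in L^1_{\mathrm{loc}}(\mu)$ and $\CE(u,G)=-\int Gb\,d\mu$ for all $G\in\CC$. Then, from q.e.\ starting point,
\[
u(x_t)-u(x_0)-\int_0^tb(x_r)\,dr
\]
is a continuous local martingale on $[0,\zeta)$. If the energy measure of $u$ is $v\mu$, its quadratic variation is $\int_0^tv(x_r)\,dr$.
\end{enumerate}
\end{proposition}

We will often use the following consequence of symmetry. If the initial law $\pi$ of a $\nu$-symmetric process satisfies $\pi\le C_\pi\nu$, then
\begin{equation}\label{subinvariant}
\bE_\pi[G(\omega_t);\,t<\zeta]\le C_\pi\int G\,d\nu\qquad(G\ge0)\;.
\end{equation}

\subsection{Construction of the Dirichlet form}

For a continuous function $w:\CX\to(0,\infty)$, put
\[
\CE^w(F,G)=\kappa\int\omega(DF\,DG)\,w\,d\PP\;,\qquad F,G\in\CC\;.
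\]
The flow corresponds to $w=W$. Other weights will be used to study its lifetime.

\begin{lemma}\label{closable}
The form $\CE^w$ is well defined and closable on $L^2(\CX,w\PP)$. Its closure is a regular strongly local Dirichlet form with special standard core $\CC$. The energy measure of $F\in\CC$ is $2\kappa|DF|^2w\PP$.
\end{lemma}

\begin{proof}
Suppose that $G_l\in\CC$, that $G_l\to0$ in $L^2(w\PP)$, and that $DG_l\to Z$ in $L^2(\omega(dx)\,w\,d\PP)$. For $F\in\CC$ and smooth $h$, Lemma~\ref{gauss-ibp} applied to $FG_l$ gives
\[
\E[F\,\omega(h\,DG_l)]=\E\big[G_l\big(\gamma^{-1}F\ip\psi{Ah}-\partial_hF\big)\big]\;.
\]
The weight $w$ is bounded below on the support of $F$, so in the limit $\E[F\,\omega(hZ)]=0$. Since $F$ and $h$ are arbitrary, $Z=0$. This proves closability. Applied to a constant sequence, it also shows that $DG$ depends only on the $\PP$-class of $G$.

The algebra $\CC$ is stable under composition with smooth functions vanishing at $0$. The functions $a$ and $\omega(h)$ generate the topology of $\CX$. So $\CC$ is uniformly dense in $C_c(\CX)$, and it contains a cutoff for each compact subset of each open set. The chain rule shows that the form is Markovian. If $G$ equals a constant $c$ on an open set, then $F(G-c)=0$ for every $F\in\CC$ supported in that set, and the product rule gives $DG=0$ almost everywhere on it. This is strong locality on $\CC$. Both properties pass to the closure \cite[Section 3.1]{FOT}. The formula for the energy measure follows from the product rule.
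\end{proof}

\subsection{Analysis of the Hunt process}

Let $(\omega_t,a_t)$ be the diffusion on $\CX$ associated with $\CE^W$.

\begin{lemma}\label{solution}
The component $(\omega_t)$ defines a symmetric weak solution. For $t<\zeta$ we have $a_t=\Psi(\omega_t)$, and $\phi_t$ is continuous in $\HH$.
\end{lemma}

\begin{proof}
Let $\Psi^{(N)}$ be the $N$th partial sum in \eqref{Psi}, and let $\chi\in C_c^\infty(\R)$. On the support of $\chi(a)$, each $\omega(\theta_{s,i})$ is bounded above and below. Hence $\chi(a)\Psi^{(N)}(\omega)\in\CC$. By Lemma~\ref{lyapunov}(iii), these functions converge to $\chi(a)a$ in the form norm. They also converge to $\chi(a)\Psi(\omega)$ at every point of $\CX$. By Proposition~\ref{FOT}(iii), $a=\Psi(\omega)$ q.e.

The function $u=\omega(h)$ agrees with an element of $\CC$ on each compact set. Theorem~\ref{nu-ibp} says that $\CE^W(u,G)=-\int Gb_h\,d\nu$ for all $G\in\CC$. By Proposition~\ref{FOT}(iv),
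\[
\omega_t(h)-\omega_0(h)-\int_0^tb_h(\omega_r)\,dr
\]
is a local martingale on $[0,\zeta)$ with quadratic variation $n^2\sigma^2\int_0^t\omega_r(h^2)\,dr$. This is \eqref{sde}.

Remove one null set as in Proposition~\ref{FOT}(i). We choose it to contain $\{a\ne\Psi\}$ and all the exceptional starting points for a countable dense set of functions $h$. Since $\psi$ is continuous on $\CX$, the path $\phi_t$ is continuous in $\HH$. Hence \eqref{sde} extends to all smooth $h$ by approximation. On the remaining set, the projection to $\CM$ is a Borel injection, so $(\omega_t)$ is a $\nu$-symmetric Markov process on its image. We let the process stay constant when it starts in the $\nu$-null complement of that image.
\end{proof}

The next lemma shows that the auxiliary coordinate cannot blow up in a region where it has finite energy.

\begin{lemma}\label{no-killing}
Let $O,O'\subset\CX$ be open sets with $\overline O\subset O'$, and suppose that $\int_{O'}(1+|D\Psi|^2)\,d\nu<\infty$. Then, from almost every starting point, the event that $\zeta<\infty$ and the process stays in $O$ on $[0,\zeta)$ has probability zero.
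\end{lemma}

\begin{proof}
Choose a continuous $\theta:\CX\to[0,1]$ that equals $1$ on $\overline O$ and $0$ outside $O'$. Put $w=\theta W+1-\theta$. Then $\int(1+|D\Psi|^2)\,w\,d\PP<\infty$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The functions $\chi(a/N)$ converge to $1$ in $L^2(w\PP)$, and their $\CE^w$-energy is $O(N^{-2})$. So $1$ is in the domain of $\CE^w$ and has zero energy, and the $\CE^w$-diffusion has infinite lifetime. For that diffusion, $a_t$ is bounded on bounded time intervals.

By Proposition~\ref{FOT}(ii), the $\CE^W$-diffusion and the $\CE^w$-diffusion, both killed on leaving $O$, have the same law from almost every starting point. On the event in the lemma we would have $a_t\to\infty$ in finite time before leaving $O$. This event is therefore null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{solution}, only (ii) remains. Since $|b_1|\le C(1+V)$, the process $e^{-Ct}(1+V_t)$ is a nonnegative local supermartingale on $[0,\zeta)$. Therefore
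\begin{equation}\label{volume-limit}
V_t\text{ has a finite limit as }t\uparrow\zeta\text{ on }\{\zeta<\infty\}\;.
\end{equation}
The density $W$ is bounded on each open set $\{1/N<V<N,\ \|\psi\|_\HH<N\}$. By Lemmas \ref{lyapunov}(iii) and \ref{no-killing}, a path with $\zeta<\infty$ leaves every such set before time $\zeta$. Together with \eqref{volume-limit}, this proves (ii).
\end{proof}

\section{Lifetime of the solutions}\label{lifetime}

In this section we assume (A1) and prove Theorem~\ref{global}. For $\sigma>\sigma_c$, the second inequality in \eqref{criterion} is equivalent to $q<\alpha$.

\subsection{Measures that are not concentrated}

Fix an integer $j\ge1$ and $\delta\in(0,1/10)$. Choose a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,\delta]$, $\vartheta=1$ on $[1-\delta,\infty]$ and $0\le\vartheta'\le1+3\delta$. For large $s$ the kernel
\[
K_s(x,y)=\vartheta\Big(\frac1s\log\frac1{d(x,y)}\Big)
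\]
is smooth. It equals $1$ for $d(x,y)\le e^{-(1-\delta)s}$ and $0$ for $d(x,y)\ge e^{-\delta s}$. Define
\[
\Theta_s(\omega)=\int_{M^j}\prod_{i<l}\big(1-K_s(x_i,x_l)\big)\,d\omega^{\otimes j}\;.
\]
As $s\to\infty$, this converges to the $\omega^{\otimes j}$-measure $\Theta(\omega)$ of the set of $j$-tuples of distinct points. For $\bx\in M^{j-1}$ put
\[
h_\bx=\prod_{i<j}\big(1-K_s(x_i,\cdot)\big)\;,\qquad
\Pi_s(\bx)=\prod_{i<l<j}\big(1-K_s(x_i,x_l)\big)\;,
\]
and let $Z_s(\psi)=\sup_\bx|\ip\psi{Ph_\bx}|$.

Along any weak solution, $\Theta_s(\omega_t)$ is a continuous semimartingale. Its quadratic variation has density $2\kappa|D\Theta_s|^2$ and its drift is $B_s$, where
\begin{equation}\label{ito}
D\Theta_s=j\int\Pi_s(\bx)\,h_\bx\,\omega^{\otimes(j-1)}(d\bx)\;,\qquad
B_s=j\int\Pi_s(\bx)\,b_{h_\bx}(\omega)\,\omega^{\otimes(j-1)}(d\bx)\;.
\end{equation}
To see this, approximate the kernel of $\Theta_s$ in $C^\infty(M^j)$ by finite sums of products, apply It\^o's formula, and pass to the limit using Definition~\ref{weak}(ii). The second-order term disappears because the kernel vanishes whenever two arguments coincide. The same argument shows that the covariation of two such functionals $F,G$ has density $2\kappa\,\omega(DF\,DG)$. By \eqref{drift},
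\begin{equation}\label{drift-bound}
|B_s|\le C_N(1+Z_s)\qquad\text{when }1/N\le V\le N\;.
\end{equation}

\begin{lemma}\label{cutoff}
\begin{enumerate}[(i)]
\item Let $Y$ be zero or the field in \eqref{zero-mode}. For large $s$ and all $t\ge0$,
\[
\PP\big(Z_s(\psi+Y)>C+t\big)\le e^{-st^2/C}\;.
\]
\item As $s\to\infty$, $\PP\big(\sup_x|\ip\psi{pK_s(x,\cdot)}|>(1+2\delta)\gamma_c\big)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of $K_s$ of order $m\ge1$ are $O(s^{-1}d(x,y)^{-m})$. They are supported where $e^{-(1-\delta)s}\le d(x,y)\le e^{-\delta s}$. Hence
\begin{equation}\label{K-norm}
\|K_s(x,\cdot)\|_{H^{n/2}}\le Cs^{-1/2}\;,\qquad
\|K_s(x,\cdot)-K_s(x',\cdot)\|_{H^{n/2}}\le Ce^{(1-\delta)s}d(x,x')\;.
\end{equation}

(i) The product estimate in $H^{n/2}\cap L^\infty$ gives $\|1-h_\bx\|_{H^{n/2}}\le Cs^{-1/2}$. The variance of $\ip{\psi+Y}{Ph}$ is at most $C\|h\|_{H^{n/2}}^2$, and $P1=0$. So the Gaussian process $\ip{\psi+Y}{Ph_\bx}$ has variance at most $C/s$, and its canonical metric is at most $e^{Cs}d(\bx,\bx')$. Dudley's bound gives $\E Z_s\le C$, and Borell's inequality gives the tail estimate.

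(ii) Write $K=K_s(x,\cdot)$. Since $pA^{-1}p-p$ is smoothing, $\ip\psi{pK}$ has variance $\ip K{pK}+O(e^{-\delta s})$. Use normal coordinates $y$ centered at $x$. Replacing $P$ and the volume by their Euclidean versions changes the integrand of $\ip K{pK}$ by $O(|y|^{1-n})$, and so changes the integral by $O(e^{-\delta s})$. On radial functions, with $t=\log(1/|y|)$, we have
\[
(-\Delta_{\R^n})^{n/2}=|y|^{-n}\prod_{l=0}^{n/2-1}(4l^2-\partial_t^2)\;,\qquad\text{and}\qquad
a_n|S^{n-1}|\prod_{l=1}^{n/2-1}4l^2=1\;.
\]
The variance is therefore
\[
s^{-1}\int\vartheta'^2+O(s^{-3})\le\frac{1+3\delta+o(1)}s\;.
\]
Now take a union bound over an $e^{-s}$-net with $O(e^{ns})$ points, and note that $\sqrt{1+3\delta}<1+2\delta$. By \eqref{K-norm} and Dudley's bound, the largest increment over distances at most $e^{-s}$ has expectation $O(\sqrt s\,e^{-\delta s})$.
\end{proof}

For $N>1$ consider the open set
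\[
O_s(N)=\{1/N<V<N,\ \Theta_s>1/N\}\subset\CM\;.
\]
A measure in this set charges $j$ separated balls, and this multiplies the range of available moments by $j$. The next lemma is a probabilistic counterpart of the improved Moser--Trudinger inequality used in \cite{DM}.

\begin{lemma}\label{spread}
Fix $N>1$.
\begin{enumerate}[(i)]
\item If $q<j\alpha$, then $\int_{O_s(N)}(1+\|P\psi\|_{H^{-n-1}}^2)\,d\nu<\infty$ for all large $s$. Moreover, there is $\lambda<\infty$ such that
\[
\lim_{s\to\infty}\int_{O_s(N)}(Z_s-\lambda)_+\,d\nu=0\;.
\]
\item If $q+4<j\alpha$, then $\int_{O_s(N)}|D\Psi|^2\,d\nu<\infty$ for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{zero-mode}. Let $I$ be the random set of $c\in\R$ for which $e^{\gamma(Y+c)}\omega\in O_s(N)$. Its length is at most $2\gamma^{-1}\log N$. For $c\in I$,
\begin{equation}\label{c-range}
|\gamma c+\log\omega(1)|\le\log N+\gamma\|Y\|_\infty\;.
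\end{equation}
The last factor in \eqref{W} is bounded on $O_s(N)$, and the term in $Q$ depends on $c$ through $e^{-q\gamma c}$. So for $G\ge0$,
\begin{equation}\label{nu-bound}
\int_{O_s(N)}G\,d\nu\le\E\Big[\Xi\,\omega(1)^q\,\one_{I\ne\emptyset}\,\sup_{c\in I}G\big(e^{\gamma(Y+c)}\omega\big)\Big]\;,
\end{equation}
where $\Xi$ has all moments finite and does not depend on $s$.

We claim that
\begin{equation}\label{improved}
\E[\omega(1)^m;\,I\ne\emptyset]\le e^{C_ms}\qquad\text{for every }m<j\alpha\;.
\end{equation}
For $m\le0$ this follows from Lemma~\ref{properties}(iv). For $m>0$, cover $M$ by $O(e^{ns})$ balls of radius $e^{-s}$. The functional $\Theta_s$ is homogeneous of degree $j$, and $K_s=1$ for $d\le6e^{-s}$. So on $\{I\ne\emptyset\}$,
\[
\omega(1)^j\le N^{j+1}e^{2j\gamma\|Y\|_\infty}\Theta_s(\omega)
\le N^{j+1}e^{2j\gamma\|Y\|_\infty+j\gamma\|\psi_s\|_\infty}\sum\prod_{i=1}^j\omega^s(B_i)\;.
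\]
The sum runs over the $j$-tuples of covering balls at mutual distance at least $2e^{-s}$. For $0<r<\alpha$, H\"older's inequality, \eqref{sup} and Lemma~\ref{properties}(iv) give $\E\,\omega^s(1)^r\le e^{Cs}$. By subadditivity of $x\mapsto x^r$ and Lemma~\ref{properties}(iii), the $r$th moment of the sum is at most $e^{Cs}$. Choosing $r>m/j$ and applying H\"older's inequality once more proves \eqref{improved}.

(i) Let $G$ be $1+\|P\psi\|^2_{H^{-n-1}}$ or $(Z_s-\lambda)_+$. Both depend only on $P\psi$, and hence not on $c$. By \eqref{nu-bound}, \eqref{improved} and H\"older's inequality, there are $m$ and $C$, independent of $G$, such that
\[
\int_{O_s(N)}G\,d\nu\le e^{Cs}\,\|G(\psi+Y)\|_{L^m}\;.
\]
This is finite for the first choice of $G$. By Lemma~\ref{cutoff}(i), it tends to zero for the second choice when $\lambda$ is large.

(ii) Apply Lemma~\ref{lyapunov}(iii) with $y=\gamma\|\nabla Y\|_\infty$, and use \eqref{c-range}. For $G=|D\Psi|^2$, the supremum in \eqref{nu-bound} is at most $\Xi'(\omega(1)^4+\omega(1)^{-4})$, where $\Xi'$ has all moments finite. Now use \eqref{improved} and H\"older's inequality.
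\end{proof}

\subsection{Global existence}

\begin{proposition}\label{non-explosion}
If $\sigma\le\sigma_c$, then the solution of Theorem~\ref{main} is global.
\end{proposition}

\begin{proof}
Here $\alpha=1$. Fix $j\ge2$ with $j>q+4$, fix $\delta$, and fix $N>1$. By \eqref{volume-limit}, it suffices to show that for every $T$ the event
\[
A_T=\{\zeta\le T,\ 1/N<V_t<N\text{ for all }t<\zeta\}
\]
is null. We first bound its probability by a multiple of $T$, and then improve the bound to zero.

Put $F_s=V^j-\Theta_s\ge0$ and
\[
O=\{1/N<V<N,\ F_s<\tfrac12N^{-j}\}\;.
\]
The closure of $O$ lies in $O_s(3N^j)$. Let $\tau$ be the exit time from $O$. By Lemmas \ref{no-killing} and \ref{spread}, almost surely on $A_T$ we have $\tau<\zeta$, and therefore $F_s(\omega_\tau)\ge\frac12N^{-j}$.

Let $\pi\le C_\pi\nu$ be a probability measure carried by $\{1/N<V<N\}$. By \eqref{drift-bound}, the drift of $F_s$ before time $\tau$ is at most $C_N(1+Z_s)$. Let $\lambda$ be given by Lemma~\ref{spread}(i) for $O_s(3N^j)$. Optional stopping and \eqref{subinvariant} give
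\[
\tfrac12N^{-j}\,\bP_\pi(A_T)\le\pi(F_s)+C_N(1+\lambda)T+C_NC_\pi T\int_{O_s(3N^j)}(Z_s-\lambda)_+\,d\nu\;.
\]
Let $s\to\infty$. The last term tends to zero. So does $\pi(F_s)$, because $\pi$-almost every measure has no atoms. Thus $\bP_\pi(A_T)\le C'T$, where $C'$ depends on neither $\pi$ nor $T$. Taking $T=1/(2C')$, we obtain
\[
\bP_z(A_T)\le\tfrac12\qquad\text{for $\nu$-almost every }z\;.
\]

Now let $\pi$ be a probability measure with a bounded positive $\nu$-density. Let $m_t$ be the right-continuous version of the martingale $\bP_\pi(A_T\mid\CF_t)$. For rational $t$, the Markov property and \eqref{subinvariant} give $m_t\le\bP_{\omega_t}(A_T)\le\frac12$ almost surely on $\{t<\zeta\}$. By right continuity, $m_t\le\frac12$ for all $t<\zeta$.

The stopping times $\zeta_l=l\wedge\inf\{t:\Psi(\omega_t)\ge l\}$ are strictly smaller than $\zeta$ and increase to $\zeta$. So $A_T$ is measurable with respect to $\bigvee_l\CF_{\zeta_l}$, and $m_{\zeta_l}\to\one_{A_T}$ by martingale convergence. Hence $\bP_\pi(A_T)=0$. The Markov property at the times $T,2T,\dots$ extends this to all $T$.
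\end{proof}

\begin{proposition}\label{radon}
If $q<\alpha$, then there is a global symmetric weak solution.
\end{proposition}

\begin{proof}
Take $j=1$ in Lemma~\ref{spread}(i), so that $\Theta_s=V$. It shows that $\nu$ is a Radon measure on $\CM$ and that $\|P\phi\|_{H^{-n-1}}\in L^2_{\mathrm{loc}}(\nu)$. In particular $b_h\in L^2_{\mathrm{loc}}(\nu)$. We can now work directly on the support of $\nu$ in $\CM$, as in \cite{DS,Pia}, with the form $\kappa\int\omega(DF\,DG)\,d\nu$ on $\CC_0$.

For $F,G\in\CC_0$, Theorem~\ref{nu-ibp} gives
\[
\int F\,\omega(h\,DG)\,d\nu=-\int G\,(\kappa^{-1}Fb_h+\partial_hF)\,d\nu\;,
\]
and the function in parentheses belongs to $L^2(\nu)$. With this identity, the proof of Lemma~\ref{closable} applies. Proposition~\ref{FOT} then gives a symmetric diffusion that satisfies \eqref{sde} for a countable dense set of functions $h$. By \eqref{subinvariant} it satisfies Definition~\ref{weak}(ii), so \eqref{sde} extends to all $h$. If $\zeta<\infty$, the process leaves each compact set $\{1/N\le V\le N\}$. Since \eqref{volume-limit} holds for every weak solution, $V_t\to0$.
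\end{proof}

\subsection{Collapse onto finitely many atoms}

It remains to exclude global symmetric solutions when $\sigma>\sigma_c$ and $q\ge\alpha$. The following picture guides the proof. Apart from the term in $f$, the total volume decreases at rate $\kappa q$, while each atom loses mass at rate $\kappa\alpha$. If $q\ge\alpha$, the mass outside the largest atoms can be exhausted and is not replenished. Atoms that evolve as squared Bessel processes of negative dimension also appear in the diffusions of \cite{FRSW}.

We begin with a simple obstruction, which does not use (A1). For a global weak solution put
\[
\tau=1\wedge\inf\{t:V_t\notin(1/2,2)\}\;,
\]
so that $\tau<\zeta$. Call an initial law \emph{regular} if it has a bounded $\nu$-density and is carried by $\{3/4<V<3/2\}$.

\begin{lemma}\label{obstruction}
Consider a global weak solution, a Borel function $U\ge0$ on $\CM$, and constants $c,C>0$. Suppose that, under every regular initial law, $U(\omega_t)$ is a continuous semimartingale on $[0,\tau)$ whose finite variation part grows at rate at most $CU-c$. Then $U$ is $\nu$-essentially bounded away from zero on $\{3/4<V<3/2\}$.
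\end{lemma}

\begin{proof}
Let $\pi$ be regular. The process $e^{-Ct}U(\omega_t)+c\int_0^te^{-Cr}dr$ is a nonnegative local supermartingale on $[0,\tau)$. Fatou's lemma gives $\pi(U)\ge ce^{-C}\bE_\pi\tau$. Before time $\tau$, the volume has bounded drift and diffusion coefficients. So $\bE_\pi\tau$ is bounded below by a positive constant independent of $\pi$.
\end{proof}

\begin{proposition}\label{collapse}
If $\sigma>\sigma_c$ and $q\ge\alpha$, then there is no global symmetric weak solution.
\end{proposition}

\begin{proof}
Suppose that there is one, and start it from a regular law $\pi$. Choose $j\ge2$ with
\[
(j-1)\alpha\le q<j\alpha\;.
\]
For every $\omega$ we have $\Theta_s\to\Theta$. Also $D\Theta_s(y)$ converges, for every $y$, to
\[
D\Theta(y):=j\,\omega^{\otimes(j-1)}\{\bx:x_1,\dots,x_{j-1},y\text{ are distinct}\}\;.
\]
Both convergences are bounded on $\{V\le2\}$. Since $\omega(D\Theta)=j\Theta$, we also have $|D\Theta|^2\le C\Theta$ there.

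\emph{Step 1: an upper bound for the drift.} We claim that, on $\{1/2\le V\le2\}$,
\begin{equation}\label{upper}
(B_s-C\Theta_s-C\delta)_+\longrightarrow0\quad\text{in $\PP$-probability,}
\end{equation}
where $C$ does not depend on $\delta$. In \eqref{ito}, the term of $b_{h_\bx}$ that contains $f$ contributes at most $C\Theta_s$.

Consider the other two terms. The tuples $\bx$ with two points within distance $2e^{-\delta s}$ have $\Pi_s\omega^{\otimes(j-1)}$-mass tending to zero, because $\Pi_s$ vanishes when two points coincide. Since $(Z_s)$ is tight, their contribution tends to zero in probability. For all other tuples we have $h_\bx=1-\sum_iK_s(x_i,\cdot)$. By Lemma~\ref{cutoff}(ii), with probability tending to one, all these tuples satisfy
\[
-\gamma\ip\psi{Ph_\bx}-n\rho\ip Q{h_\bx}\le\kappa\big((j-1)(1+2\delta)\alpha-q\big)+o(1)\le2\kappa j\delta+o(1)\;.
\]
Here we used $\gamma\gamma_c/a_n=\kappa\alpha$. This proves \eqref{upper}.

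\emph{Step 2: passage to the limit along the solution.} Let $g$ be smooth and convex on $[0,\infty)$, equal to zero near $0$, and such that $0\le g'\le1$. The drift of $g(\Theta_s(\omega_t))$ is
\[
g'(\Theta_s)B_s+\kappa g''(\Theta_s)|D\Theta_s|^2\;.
\]
Before time $\tau$, the factor $g'(\Theta_s)$ vanishes outside $O_s(N)$ for some fixed $N$. By \eqref{drift-bound}, \eqref{subinvariant} and Lemma~\ref{spread}(i), there is $C'=C'(g,\delta)$ such that
\[
\bE_\pi\int_0^\tau g'(\Theta_s)\,(|B_s|-C')_+\,dt\longrightarrow0\;.
\]
The occupation measure up to time $\tau$ is finite and absolutely continuous with respect to $\PP$. So the last display, \eqref{upper} and bounded convergence give
\[
\bE_\pi\int_0^\tau g'(\Theta_s)\,(B_s-C\Theta_s-C\delta)_+\,dt\longrightarrow0\;.
\]
Since $g'(\Theta_s)D\Theta_s$ converges boundedly, the martingale parts of $g(\Theta_s(\omega_t))$ converge in $L^2$, uniformly on $[0,\tau]$. It follows that $g(\Theta(\omega_t))$ is the sum of a continuous martingale and a Lipschitz process whose derivative is at most
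\[
C\Theta+C\delta+\kappa g''(\Theta)|D\Theta|^2\;.
\]
This decomposition is unique and $\Theta$ does not depend on $\delta$. So the term $C\delta$ can be dropped.

As in the argument of Yamada and Watanabe \cite{YW}, choose such functions $g_l$ with $g_l'=1$ on $[1/l,\infty)$ and $xg_l''(x)\le1/l$. Then $g_l(x)\to x$ uniformly, and $g_l''(\Theta)|D\Theta|^2\le C/l$. The martingale parts again converge. We conclude that $\Theta(\omega_t)$ is a continuous semimartingale on $[0,\tau]$. Its finite variation part grows at rate at most $C\Theta$, and its quadratic variation has density $2\kappa|D\Theta|^2$.

\emph{Step 3: the contradiction.} The nonnegative supermartingale $e^{-Ct}\Theta(\omega_t)$ stays at zero once it gets there. But $\Theta>0$ holds $\nu$-almost everywhere, so by \eqref{subinvariant} the process spends no time in $\{\Theta=0\}$. Hence $\Theta(\omega_t)>0$ for all $t<\tau$.

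Almost every $\omega$ is purely atomic, with masses $(z_i)$. Let $e_l$ be their $l$th elementary symmetric function, and put $z_I=\prod_{i\in I}z_i$. Then $\Theta=j!\,e_j$, and
\[
\frac{|D\Theta|^2}{j!^2}=\sum_iz_i\Big(\frac{\partial e_j}{\partial z_i}\Big)^2
=\sum_{|I|=j,\ |J|=j-1}|I\setminus J|\,z_Iz_J\ge e_je_{j-1}\;.
\]
Maclaurin's inequality gives $(j-1)!\,e_{j-1}\ge(j!\,e_j)^{1-1/j}$. Hence $|D\Theta|^2\ge j\,\Theta^{2-1/j}$. By It\^o's formula, the finite variation part of $U=\Theta^{1/j}$ grows on $[0,\tau)$ at rate at most
\[
CU-\kappa(1-1/j)\;.
\]
By Lemma~\ref{obstruction}, $\Theta$ is essentially bounded away from zero on $\{3/4<V<3/2\}$. This is false. For every $\eps>0$, with positive probability, the Poisson process has one atom of mass in $(0.9,1.1)$ while the other atoms have total mass less than $\eps$. On this event $\Theta\le C\eps$.
\end{proof}

Propositions \ref{non-explosion}, \ref{radon} and \ref{collapse} together prove Theorem~\ref{global}.

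\section{Applications and discussion}\label{discussion}

\subsection{Volume dynamic and invariant measure}

For all the solutions above, taking $h=1$ in \eqref{sde} gives the volume equations of \cite{Pia}. They are $dV_t=n\sigma\sqrt{V_t}\,dB_t$ for NQF, and
\[
dV_t=-n\big(\rho\,Q(1)-\omega_t(f)\big)\,dt+n\sigma\sqrt{V_t}\,dB_t
\]
for LQF.

\begin{proof}[Proof of Corollary~\ref{invariant}]
The hypothesis on $\sigma$ says that $q\le-1$, so \eqref{criterion} holds. For $v>0$ we have $\int_\R e^{-q\gamma c}\exp(-ve^{\gamma c})\,dc=Cv^q$. Since $f<0$, \eqref{zero-mode} gives $\nu(\CM)\le\E[\Xi\,\omega(1)^q]$, where $\Xi$ has all moments finite. This is finite by Lemma~\ref{properties}(iv).

By It\^o's formula, the drift of $\log V_t$ is
\[
\frac{-\kappa(q+1)+n\omega_t(f)}{V_t}\ge-n\|f\|_\infty\;.
\]
So $\log V_t+n\|f\|_\infty t$ is a continuous local submartingale on $[0,\zeta)$. By \eqref{volume-limit} it is bounded above on $\{\zeta<\infty\}$, and it therefore has a finite limit on that event. Thus $V_t$ cannot tend to zero in finite time, and a global solution has $\zeta=\infty$. A conservative symmetric semigroup leaves its symmetrizing measure invariant.
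\end{proof}

\subsection{Liouville quantum gravity}

Let $f$ be a negative constant and $\rho=1+\gamma^2/(2n)$. For $\gamma<\gamma_c$, the measure $\nu$ is then a multiple of an adjusted Polyakov--Liouville measure of \cite{DHKS}. Corollary~\ref{invariant} gives its stochastic quantization without local conformal flatness. When $Q(1)$ is sufficiently negative, the corollary also covers the analogous measures built from critical and supercritical chaos.

\subsection{Topological conditions}

Einstein manifolds of nonnegative Ricci curvature satisfy (A1) \cite{DHKS}. Theorem~\ref{global} therefore applies to $S^2\times S^2$ and $\mathbb CP^2$, which are not locally conformally flat. It also applies to the round sphere, which violates (A2). On the sphere, \eqref{criterion} shows that NQF has a global symmetric solution for every $\sigma>0$.

For the counterexample we use products of hyperbolic surfaces, which are known to give Paneitz operators with additional kernel \cite{ES}.

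\begin{proof}[Proof of Proposition~\ref{example}]
The first positive eigenvalue of $-\Delta$ is continuous on the connected Teichm\"uller space of genus two. It tends to zero when a separating geodesic is pinched, and it exceeds $3$ on the Bolza surface \cite{Jen}. So there is a closed hyperbolic surface $\Sigma$ whose first positive eigenvalue is $2/3$.

The manifold $M=\Sigma\times\Sigma$ satisfies $\mathrm{Ric}=-\gref$. The four-dimensional formulas for $P$ and $Q$ give
\[
P=(-\Delta)\big(-\Delta-\tfrac23\big)\ge0\;,\qquad Q=\tfrac23\;.
\]
Let $e$ be an eigenfunction of $-\Delta$ on $M$ with eigenvalue $2/3$, and put $h=e-\min e$. Then $h\ge0$, $Ph=0$ and $\ip Qh>0$. By \eqref{drift},
\[
b_h\le C\omega(h)-n\rho\ip Qh\qquad\text{when }1/2\le V\le2\;.
\]
If a global weak solution existed, Lemma~\ref{obstruction} would show that $\omega(h)$ is essentially bounded away from zero on $\{3/4<V<3/2\}$.

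On the other hand, $\omega$ almost surely has full support, so $\omega(he^{-th})/\omega(e^{-th})\to0$ as $t\to\infty$. By Lemma~\ref{properties}(i), $\PP$ is quasi-invariant under multiplication by $e^{c-th}$ for all constants $c$ and $t$. Hence $\{3/4<V<3/2,\ \omega(h)<\eps\}$ has positive measure for every $\eps>0$. This is a contradiction.
\end{proof}

As in \cite{DS,Pia}, our solutions start from $\nu$-almost every initial condition. We make no claim about uniqueness, or about starting from a smooth metric. The non-existence part of Theorem~\ref{global} concerns symmetric solutions, with the volume form of Proposition~\ref{chaos}.

\appendix
\section{GMC on a Riemannian manifold}\label{appendix}

We prove Proposition~\ref{chaos}. The standard critical theory \cite{JSW,Lac} requires a covariance of the form $-\log|x-y|$ plus a sufficiently regular function. In a chart that is not conformal, $\log(d(x,y)/|x-y|)$ is discontinuous on the diagonal. It is, however, uniformly small in small normal charts, and this will be enough. The idea of transferring convergence by Gaussian comparison comes from \cite{JS}.

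\subsection{Euclidean results}

Let $S_t$, for $t\le\infty$, be the centered Gaussian field on $\R^n$ with covariance $\int_0^tk(e^r|x-y|)\,dr$, and put $S=S_\infty$. We use two known results.
\begin{enumerate}
\item[(E1)] For $\gamma\le\gamma_c$, the measures $c_\eps e^{\gamma\eta_\eps*S}dx$ converge vaguely in probability to a stationary measure $\fm^\gamma$ without atoms. Here $\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$. The $\fm^\gamma$-mass of a ball has finite moments of all orders in $(-\infty,1)$. See \cite{Ber,RV} for $\gamma<\gamma_c$, and \cite{DRSV1,DRSV2,JS,Lac} for $\gamma=\gamma_c$.
\item[(E2)] For $\gamma>\gamma_c$ there is $C_\gamma>0$ such that, for all continuous $u\ge0$ with compact support,
\[
\lim_{t\to\infty}\E\exp\Big(-\tilde c_t\int ue^{\gamma S_t}dx\Big)=\E\exp\big(-\fm^{\gamma_c}((C_\gamma u)^\alpha)\big)\;.
\]
This is the freezing theorem of \cite{MRV}. See \cite{BH} for convolution approximations.
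\end{enumerate}
The rescaled fields $S_{t-s}(e^s\cdot)$ have covariance $\int_s^tk(e^r|x-y|)\,dr$. By a change of variables, both results hold for them, with the same $C_\gamma$. The measure $\fm^\gamma$ is then replaced by $\fm^{\gamma,s}$, the image of $e^{-(n+\gamma^2/2)s}\fm^\gamma$ under $x\mapsto e^{-s}x$.

We also use Kahane's interpolation formula and convexity inequality \cite{Kah,RV}. Let $Y,Y'$ be continuous centered Gaussian fields on a compact space, whose covariances differ by at most $v$. Let $I=\int e^Yd\mu$ and $I'=\int e^{Y'}d\mu$ for a finite measure $\mu$. If $\mathcal N$ is an independent standard normal variable, then
\begin{equation}\label{kahane}
|\E e^{-I}-\E e^{-I'}|\le v\;,\qquad \E e^{-I}\le\E\exp\big(-e^{\sqrt v\mathcal N-v}I'\big)\;.
\end{equation}
Indeed, for exponentials normalized by their means, the interpolation formula bounds the first difference by $\frac v2\sup_xx^2e^{-x}$. The convexity inequality compares $Y$ with $Y'+\sqrt v\mathcal N$. The two normalizations differ by a factor in $[e^{-v/2},e^{v/2}]$, which accounts for the rest. Note that \eqref{kahane} is uniform in $\mu$.

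\subsection{Proof of Proposition~\ref{chaos}}

In Steps 1--5 we take $\gamma\le\gamma_c$ and write $\omega_\eps=c_\eps e^{\gamma J_\eps\psi}dx$.

\emph{Step 1: comparison of covariances.} Let $\chi$ be a normal chart on a ball of small radius $\delta$. It distorts distances and volumes by a factor $1+O(\delta)$. The integral $\int_s^tk(e^rd)\,dr$ is a $1$-Lipschitz function of $\log d$. By Lemma~\ref{field}(ii), the covariances of $\psi_t-\psi_s$ and $S_{t-s}(e^s\chi(\cdot))$ therefore differ by
\begin{equation}\label{error}
O(\delta+e^{-s/2})\;,
\end{equation}
uniformly in $t\le\infty$.

The same bound holds after mollification at any two small scales $\eps,\eps'$, with $J_\eps$ on $M$ and $\eta_\eps*$ on $\R^n$. To see this, note that in the chart $J_\eps$ at the point $x$ has the kernel $\eps^{-n}\eta_{x,\eps}((\cdot-\chi(x))/\eps)$. Since $\eta$ is radial, $\eta_{x,\eps}-\eta$ has supremum norm $O(\delta)$. It also has bounded support and integral zero. The Euclidean covariance is a $1$-Lipschitz function of $\log|x-y|$, so its BMO norm in either variable is bounded independently of $s$. Replacing $\eta_{x,\eps}$ by $\eta$ thus costs $O(\delta)$.

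\emph{Step 2: tightness and null sets.} In a fixed chart, the covariances of the mollifications of $\psi$ and of $S$ differ by $O(1)$. By the second inequality in \eqref{kahane}, with $I$ Euclidean, tightness and smallness in probability pass from the Euclidean masses to those of $\omega_\eps$. Hence $\omega_\eps(1)$ is tight as $\eps\to0$.

A stationary random measure almost surely gives no mass to a fixed Lebesgue-null set. So if $\Sigma\subset M$ is a closed null set and $u_l\downarrow\one_\Sigma$ are continuous, then
\begin{equation}\label{null}
\lim_{l\to\infty}\limsup_{\eps\to0}\E[1\wedge\omega_\eps(u_l)]=0\;.
\end{equation}

\emph{Step 3: convergence.} Cover $M$ by finitely many balls $B_i$ of radius $\delta$, and let $\Sigma$ be the union of their boundaries. On each cell $B_i\setminus\bigcup_{l<i}\overline{B_l}$, let $\chi$ be the normal chart of $B_i$. Translate these charts so that their images are far apart.

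Let $K\subset M\setminus\Sigma$ be compact. For large $s$, both $\psi^s$ and $S(e^s\chi(\cdot))$ are independent across distinct cells near $K$. So \eqref{error} holds on all of $K\times K$, with a constant that does not depend on the number of cells.

Let $u\ge0$ be continuous and supported in $K$. Condition on $\mathcal G_s=\sigma(\psi_0,\dots,\psi_s)$, and recall that $J_\eps\psi_s\to\psi_s$ uniformly. Take $S$ independent of $\mathcal G_s$, and put
\[
\tilde\omega_\eps(u)=c_\eps\int(ue^{\gamma\psi_s})\circ\chi^{-1}\;e^{\gamma\eta_\eps*S(e^s\cdot)}\,dx\;.
\]
Apply the first inequality in \eqref{kahane} on two disjoint copies of $K$. For $l\in\{0,1\}$ this gives
\begin{equation}\label{transfer}
\limsup_{\eps,\eps'\to0}\Big|\E\big[e^{-\omega_\eps(u)-l\omega_{\eps'}(u)}-e^{-\tilde\omega_\eps(u)-l\tilde\omega_{\eps'}(u)}\,\big|\,\mathcal G_s\big]\Big|\le C(\delta+e^{-s/2})\;,
\end{equation}
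where $C$ does not depend on $u$ or $K$. By (E1), $\tilde\omega_\eps(u)$ converges in probability. Expanding the square and letting $s\to\infty$, we get
\[
\limsup_{\eps,\eps'\to0}\E\big(e^{-\omega_\eps(u)}-e^{-\omega_{\eps'}(u)}\big)^2\le C\delta\;.
\]
By \eqref{null}, this extends to every continuous $u\ge0$ on $M$. Now let $\delta\to0$. Together with tightness, this shows that $\omega_\eps(u)$ converges in probability for every $u$. Hence $\omega_\eps$ converges in probability to a measure $\omega=M^\gamma(\psi)$.

\emph{Step 4: absence of atoms.} By \eqref{transfer} with $l=0$,
\[
|\E e^{-\omega(u)}-\E e^{-\tilde\omega(u)}|\le C(\delta+e^{-s/2})\;,
\]
where $\tilde\omega=\lim\tilde\omega_\eps$ has no atoms. By approximation, this holds for all bounded Borel $u\ge0$ that vanish outside the interior $K^\circ$ of $K$.

Take a finite partition $(U_i)$ of $K^\circ$ and independent uniform signs $\epsilon_i$. For $u=\sum_i(1+\epsilon_i)\one_{U_i}$, the average of $e^{-\omega(u)}$ over the signs is
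\[
e^{-\omega(K^\circ)}\prod_i\cosh\omega(U_i)\;.
\]
For $\tilde\omega$, the corresponding product tends to $1$ as the mesh tends to zero. Comparing with $u=\one_{K^\circ}$, we obtain
\[
\E\Big[e^{-\omega(K^\circ)}\Big(\cosh\sup_{x\in K^\circ}\omega(\{x\})-1\Big)\Big]\le C(\delta+e^{-s/2})\;.
\]
Let $s\to\infty$, then let $K$ increase to $M\setminus\Sigma$, and then let $\delta\to0$. Since $\omega(\Sigma)=0$ by \eqref{null}, the measure $\omega$ has no atoms.

\emph{Step 5: moments.} The second inequality in \eqref{kahane} passes to the limit $\eps\to0$, and it applies to every positive multiple of the masses. Use the formulas
\[
x^{-m}=\frac1{\Gamma(m)}\int_0^\infty t^{m-1}e^{-tx}dt\quad(m>0)\;,\qquad
x^m=C_m\int_0^\infty\frac{1-e^{-tx}}{t^{1+m}}dt\quad(0<m<1)\;.
\]
With the comparison of Step 2 and (E1), they show that $\omega(1)$ has moments of all orders less than $1$.

On $B(x,2e^{-s})$, for large $s$, the covariances of $\psi$ and $S(e^s\chi(\cdot))$ differ by at most $v=Cs$. Testing against a cutoff function gives
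\[
\E\,\omega(B(x,e^{-s}))^{-m}\le C_m\,\E e^{-m(\sqrt v\mathcal N-v)}\;\E\,\fm^{\gamma,s}(B(0,e^{-s}/2))^{-m}\le e^{C_ms}\;.
\]
Smaller values of $s$ follow by monotonicity. This proves (i).

\emph{Step 6: the supercritical case.} Let $\gamma>\gamma_c$ and $\hat\omega_t=\tilde c_te^{\gamma\psi_t}dx$. Step 2 applies to $\hat\omega_t$, with (E2) in place of (E1). Let $u$ be as in Step 3, and note that $(ue^{\gamma\psi_s})^\alpha=u^\alpha e^{\gamma_c\psi_s}$. By \eqref{error}, \eqref{kahane} and (E2), as $t\to\infty$ the conditional expectation $\E[e^{-\hat\omega_t(u)}\mid\mathcal G_s]$ is within $C(\delta+e^{-s/2})+o(1)$ of
\[
\E\Big[\exp\Big(-\fm^{\gamma_c,s}\big(((C_\gamma u)^\alpha e^{\gamma_c\psi_s})\circ\chi^{-1}\big)\Big)\,\Big|\,\mathcal G_s\Big]\;.
\]
By \eqref{transfer} at $\gamma_c$, the same is true of $\E[\exp(-M^{\gamma_c}(\psi)((C_\gamma u)^\alpha))\mid\mathcal G_s]$.

Multiply by a bounded $\mathcal G_{s_0}$-measurable variable $Z$, where $s_0\le s$, and take expectations. Let $s\to\infty$, remove the restriction on the support of $u$ as in Step 3, and let $\delta\to0$. We obtain
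\[
\lim_{t\to\infty}\E\big[Ze^{-\hat\omega_t(u)}\big]=\E\big[Z\exp\big(-M^{\gamma_c}(\psi)((C_\gamma u)^\alpha)\big)\big]\;.
\]
By approximation in $L^1$, this holds for all bounded functions $Z$ of $(\psi_s)_{s\ge0}$. In view of \eqref{laplace}, this proves (ii). \qed

\end{document}
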